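\documentclass[a4paper,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\spnewtheorem*{remark*}{Remark}{\bfseries}{\rmfamily}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\avg}{\mathop{\mathrm{avg}}\nolimits}
\newenvironment{algo}[1]{\medskip\noindent#1\begin{enumerate}}{\end{enumerate}}
\title{Exact Local Sampling and Sublinear-Time Counting for Monomer-Dimer Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $Z(G,\lambda)$ be the monomer-dimer partition function of a graph with $n$
vertices and maximum degree $\Delta$. Lelarge and Zhou estimate
$\log Z(G,\lambda)$ within $\epsilon n$ using
$(1/\epsilon)^{\tilde O(\sqrt\Delta)}$ queries and show that
$\Omega(1/\epsilon^2)$ queries are needed. We prove that
$e^{O(\log^2(2+\lambda\Delta))}/\epsilon^2$ queries suffice for every
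$\lambda>0$. The dependence on $\epsilon$ is optimal, and the dependence on the
degree is quasi-polynomial instead of exponential in $\sqrt\Delta$. We also
raise the lower bound to $\Omega(\Delta/\epsilon^2)$ for fixed $\lambda$. The
algorithm rests on an exact sampler for the partner of a vertex in a random
matching, which makes $e^{O(\log^2(2+\lambda\Delta))}$ queries in expectation.
For fixed $\lambda$ this sampler is optimal up to the constant in the exponent:
estimating one marginal within $1/3$ takes $\Delta^{\Omega(\log\Delta)}$
queries. The upper bound carries over to the average size and the entropy of a
matching. For independent sets we obtain an exact local sampler and an
$O(1/\epsilon^2)$-query estimator at every activity below the critical one.
\end{abstract}

\section{Introduction}

A sublinear-time algorithm estimates a parameter of a large graph after
inspecting a small part of it. For many parameters of bounded degree graphs the
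number of inspections need not depend on the size of the graph, and the question
becomes how it depends on the accuracy and on the degree. We study this question
for the problem of counting matchings.

Let $G=(V,E)$ be a graph on $V=\{1,\dots,n\}$ with degrees at most $\Delta$.
Parallel edges are allowed and count towards the degree; loops belong to no
matching. For an activity $\lambda>0$, the monomer-dimer partition function is
$Z(G,\lambda)=\sum_M\lambda^{|M|}$, where $M$ ranges over the matchings of $G$.
The Gibbs distribution is $\pi_{G,\lambda}(M)=\lambda^{|M|}/Z(G,\lambda)$, and
$p_G(v)$ denotes the probability that it leaves $v$ uncovered.

Jerrum and Sinclair~\cite{JS} approximate $Z(G,\lambda)$ in randomized
polynomial time. Bayati et al.~\cite{BGKNT} do so deterministically for bounded
$\Delta$, by truncating Godsil's path-tree~\cite{God} and using correlation
decay. Recently, Miao and Yin~\cite{MY} reached relative error $\epsilon$ with
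$\tilde O_\lambda(n^2/\epsilon^2)$ work, Yin and Zhang~\cite{YZ} gave a
deterministic quasi-polynomial algorithm for arbitrary degrees, and Kudria, Luo
and Majid~\cite{KLM} used deterministic additive estimates of $\log Z$ to
approximate the permanent. None of these algorithms is sublinear.

In the sublinear setting we know $n$, $\Delta$ and $\lambda$. A \emph{query}
returns either the degree of a given vertex or its $i$th neighbor. Only queries
are counted, and an algorithm may toss coins of any known bias. An
\emph{$\alpha$-approximation algorithm} returns a value within $\alpha$ of its
target with probability at least $2/3$. Throughout, $0<\epsilon\le1$.

Lelarge and Zhou~\cite{LZ} gave an $\epsilon n$-approximation algorithm for
$\log Z(G,\lambda)$ with $(1/\epsilon)^{\tilde O(\sqrt\Delta)}$ queries for
fixed $\lambda$, and a lower bound of $\Omega(1/\epsilon^2)$. As far as we know,
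these are still the best bounds for general $\lambda$ and $\Delta$. Their
algorithm evaluates a truncated path-tree at $O(1/\epsilon^2)$ random vertices.
They also showed that this way of estimating a marginal is essentially optimal
among algorithms that never err. Truncation can be avoided if one has an exact
local sampler, such as that of Anand and Jerrum~\cite{AJ}. For matchings,
however, that sampler is known to be efficient only when $\lambda=O(1/\Delta)$
or when neighborhoods grow subexponentially. See Chen, Chen, Liu and
Zhang~\cite{CCLZ} for the current range of such samplers.

Our main result (Theorem~\ref{thm:main}) is an $\epsilon n$-approximation
algorithm for $\log Z(G,\lambda)$ with query complexity
\[
 e^{O(\log^2(2+\lambda\Delta))}\big/\epsilon^{2},
\]
where the implied constant is absolute. For fixed $\lambda$ and $\Delta$, the
complexity of the problem is therefore $\Theta(1/\epsilon^2)$. For fixed
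$\lambda$ and growing $\Delta$ our bound is $\Delta^{O(\log\Delta)}/\epsilon^2$,
and we prove a lower bound of $\Omega(\Delta/\epsilon^2)$
(Theorem~\ref{thm:lower}). We do not know whether a polynomial dependence on
$\Delta$ is possible for $\log Z$.

The main tool is an exact sampler for the edge covering a given vertex, with
expected query complexity $e^{O(\log^2(2+\lambda\Delta))}$
(Proposition~\ref{prop:sample}). Here we do determine the dependence on the
degree: for fixed $\lambda$, estimating $p_G(v)$ within $1/3$ takes
$\Delta^{\Theta(\log\Delta)}$ queries (Proposition~\ref{prop:lower}). To build
the sampler, we solve the path-tree recursion by Newton's method while raising
the activity. In a suitable norm, one Newton step compensates for multiplying
the activity by a constant, so $O(\log(2+\lambda\Delta))$ steps are enough. The
iterates are never computed. Each is represented by an unbiased estimator that
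calls the estimator of the previous one. A subcritical branching recursion then
removes the remaining error.

Several ideas come from earlier work. The closest in technique is that of Cohen
and Roghani~\cite{CR}, who estimate the maximum fractional matching size by
sampling the iterates of a deterministic method exactly, through Bernoulli
factories. We follow the same pattern. Their method is first-order and looks a
constant distance further in each round, whereas each of our steps solves a
linear system on the whole path-tree. Linearizing a smooth recursion around a
rough solution and sampling the linear term is the basis of the planning
algorithm of Grill et al.~\cite{GDMMV}. An expansion of the matching recursion
around an approximate solution is also used in~\cite{YZ}. Our hard instances for
marginals are modeled on the NAND trees of Zhan, Kimmel and Hassidim~\cite{ZKH}.

Section~\ref{sec:local} constructs the sampler. Section~\ref{sec:Z} treats the
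partition function and Section~\ref{sec:stat} the average size and the entropy.
Section~\ref{sec:app} gives two further applications. The lower bounds and the
result on independent sets are proved in the appendices.

\section{Local Sampling for Matchings}\label{sec:local}

Fix $v\in V$. The nodes of the \emph{path-tree}~\cite{God} are the simple paths
starting at $v$. The set $\Ch(w)$ of children of a path $w$ consists of its
simple extensions by one edge. Let $p_w$ be the probability that the last vertex
of $w$ is uncovered, in the graph obtained by deleting the other vertices of
$w$. At the root this is $p_G(v)=Z(G-v,\lambda)/Z(G,\lambda)$. Classifying
matchings by the edge that covers the last vertex gives
\begin{equation}\label{eq:rec}
 p_w\Bigl(1+\lambda\sum_{u\in\Ch(w)}p_u\Bigr)=1 .
\end{equation}
The tree is finite, so induction from the leaves shows that $p$ is the only
solution of~\eqref{eq:rec}.

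To \emph{probe} $w$, choose $i\in\{1,\dots,\Delta\}$ uniformly and look at the
$i$th edge at the last vertex of $w$. If this edge exists and leads to a child,
return that child; otherwise return nothing. A probe takes at most two queries
and returns each child with probability $1/\Delta$. We set
\[
 K=2+3\lambda\Delta,\qquad \omega=1/(256K^2).
\]

We first describe a deterministic iteration on the whole path-tree. A
\emph{state} is a pair $(t,y)$, where $t>0$ and $y$ is a positive function on
the nodes. Define
\[
 S_w=1+t\sum_{u\in\Ch(w)}y_u,\qquad \rho_w=y_wS_w-1 .
\]
The \emph{residual} $\rho$ vanishes exactly when $y$ solves the recursion at
activity $t$. The state also defines a random walk $X_0,X_1,\dots,X_\tau$, which
moves down the tree and ends at an extra point $X_\tau=\bot$. Its transition
probabilities are
\[
 P(w,u)=ty_u/S_w\quad(u\in\Ch(w)),\qquad P(w,\bot)=1/S_w .
\]
We write $\E_w$ for expectation when $X_0=w$, and $(Pf)_w=\E_wf(X_1)$. For any
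function $f$ on the nodes and $\bot$, telescoping gives
\begin{equation}\label{eq:tel}
 \E_w\sum_{i<\tau}(f-Pf)(X_i)=f_w-f_\bot .
\end{equation}
For a function $g$ on the nodes, the unique solution of $f+Pf=g$ with $f_\bot=0$
is
\begin{equation}\label{eq:R}
 (Rg)_w=\E_w\sum_{i<\tau}(-1)^ig(X_i)
       =\E_w\bigl[(-1)^{\tau-1}S(X_{\tau-1})\,g(X_{\tau-1})\bigr].
\end{equation}
The second equality holds because the walk stops after $X_i$ with probability
$1/S(X_i)$. We measure residuals in the norm
\[
 \|g\|_P=\max_w\ \E_w\sum_{i<\tau}|g(X_i)| ,
\]
which is at least $\max_w|g_w|$.

A \emph{step with parameter $c\ge0$} replaces $(t,y)$ by
\[
 t^+=te^{2c},\qquad y^+_w=y_we^{\delta_w-c},
\]
where $\delta$ solves $\delta+P\delta=-\rho$ with $\delta_\bot=-c$. Explicitly,
\begin{equation}\label{eq:delta}
 \delta_w=-(R\rho)_w-c\,\E_w(-1)^\tau .
\end{equation}
We write $S^+,\rho^+,P^+$ for the quantities attached to the new state. The next
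lemma gives quadratic convergence with constants that depend on neither the
activity nor the tree. The last part of its proof is a discrete form of the
stability of BMO norms under a change of measure~\cite{Kaz}.

\begin{lemma}\label{lem:newton}
Let $0<a\le1/24$ and $0\le c\le a$. If $\|\rho\|_P\le a$, then $|\delta|\le2a$
everywhere and $\|\rho^+\|_{P^+}\le12a^2\le a/2$.
\end{lemma}

\begin{proof}
The bound on $\delta$ follows from~\eqref{eq:delta}. Let $U_w$ be the variance
of $\delta(X_1)$ when $X_0=w$. Since $P\delta=-(\delta+\rho)$,
\[
 U=P(\delta^2)-(\delta+\rho)^2\le P(\delta^2)-\delta^2+4a|\rho| .
\]
By~\eqref{eq:tel}, $\|U\|_P\le c^2+4a^2\le5a^2$. Hence $W=U+\rho^2$ satisfies
$\|W\|_P\le A$, where $A=6a^2\le1/96$.

Fix $w$. Put $\xi=\delta(X_1)-(P\delta)_w$ and $\mu_w=\E_we^\xi$. As $\xi$ has
mean zero and $|\xi|\le4a\le1$, we have $1\le\mu_w\le1+U_w$. The definition of a
step gives
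\[
 S^+_w=1+te^c\sum_{u\in\Ch(w)}y_ue^{\delta_u}=e^cS_w\,(Pe^\delta)_w ,
\]
and therefore
\[
 1+\rho^+_w=(1+\rho_w)\,e^{\delta_w}(Pe^\delta)_w=(1+\rho_w)\,e^{-\rho_w}\mu_w .
\]
Since $1-\rho^2\le(1+\rho)e^{-\rho}\le1$, we obtain $|\rho^+|\le W$.

It remains to bound $W$ in the norm of the new walk. The formula for $S^+_w$
shows that $P^+(w,\cdot)$ has density $e^\xi/\mu_w$ with respect to
$P(w,\cdot)$, also at $\bot$. Its relative entropy is
\[
 D_w=\frac{\E_w[\xi e^\xi]}{\mu_w}-\log\mu_w
 \le\E_w[\xi(e^\xi-1)]\le2U_w\le2W_w .
\]
Let $\psi_w=A+\E_w\sum_{i<\tau}W(X_i)$, computed for the old walk, and let
$\psi_\bot=A$. Then $A\le\psi\le2A$ and $P\psi=\psi-W$. By Jensen's inequality,
\[
 P^+(\log\psi)\le\log(P\psi)+D\le\log\psi-\frac{W}{2A}+2W .
\]
Applying~\eqref{eq:tel} to $\log\psi$ and the new walk yields
$\bigl(\frac1{2A}-2\bigr)\|W\|_{P^+}\le\log2$. Thus
$\|\rho^+\|_{P^+}\le2A\log2/(1-4A)\le2A=12a^2$. \qed
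\end{proof}

We start from $t_0=\min\{\lambda,1/(48\Delta)\}$ and $y^0\equiv1$. In this state
$0\le\rho\le1/48$ and $\E_w\tau\le2$, so $\|\rho\|_P\le1/24$. We make steps with
$c=\min\{1/24,\frac12\log(\lambda/t)\}$ until $t=\lambda$, and then
$\lceil\log_2(1/\omega)\rceil$ steps with $c=0$. This gives states $(t_j,y^j)$
for $0\le j\le J$, where $J=O(\log K)$. The schedule depends only on $\lambda$
and $\Delta$. By Lemma~\ref{lem:newton}, every one of these states satisfies
\begin{equation}\label{eq:inv}
 \|\rho\|_P\le1/24,\qquad y_w\le1+\rho_w\le25/24 ,
\end{equation}
and the last one satisfies $t_J=\lambda$ and $|\rho|\le\omega/24$.

We now simulate this iteration locally. An \emph{estimator} for a function $f$
is a randomized procedure that takes any node $w$ and returns a number with
expectation exactly $f_w$. Its \emph{cost} is the maximum over $w$ of its
expected number of queries. Every call uses fresh randomness. Consequently, an
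adaptively chosen number $N$ of calls to a procedure of cost $T$ makes at most
$T\,\E N$ queries in expectation. A \emph{$q$-coin} is a random bit with mean
$q$. We use the following Bernoulli factory.

\begin{lemma}[Huber~\cite{Hub}]\label{lem:huber}
For $C>1$ and $0<\gamma<1$ there is a procedure which, given independent
$q$-coins for an unknown $q$ with $Cq\le1-\gamma$, returns a $Cq$-coin. It uses
at most $9.5\,C/\gamma$ coins in expectation.
\end{lemma}

The factory keeps the range of our estimators from growing with each step. We
use it through the subtraction trick of Nacu and Peres~\cite{NP}.

\begin{lemma}\label{lem:range}
Let $B\ge2$, and let $Y\in[-B,B]$ be a random variable with unknown mean
$q\in[1/4,3/4]$. A $q$-coin can be generated from an expected $O(B^2)$
independent copies of $Y$.
\end{lemma}

\begin{proof}
One copy of $Y$ gives a $\frac{B-q}{2B}$-coin. Lemma~\ref{lem:huber} with $C=2$
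and $\gamma=1/(4B)$ turns $O(B)$ of these into a $(1-q/B)$-coin, whose
complement is a $(q/B)$-coin. Apply Lemma~\ref{lem:huber} again with $C=B$ and
$\gamma=1/4$. \qed
\end{proof}

Suppose that $(t,y)$ is a state with $t\le\lambda$ and that $\hat y$ is an
estimator for $y$ with values in $[0,3]$. One move of the walk can then be
generated by a Bernoulli race~\cite{DHKN}.

\begin{algo}{\textsc{Next}$(w)$}
\item With probability $1/(1+3t\Delta)$, return $\bot$.
\item Probe $w$. If a child $u$ is found, draw $\hat y_u$ and return $u$ with
      probability $\hat y_u/3$.
\item If nothing has been returned, go back to line 1.
\end{algo}

One round returns $\bot$ with probability $1/(1+3t\Delta)$ and a given child $u$
with probability $ty_u/(1+3t\Delta)$. So the output has law $P(w,\cdot)$. The
total number of rounds in an entire walk is geometric, with mean
$1+3t\Delta\le K$.

We also obtain an estimator $\hat S\in[1,K]$ for $S$: probe $w$, and return
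$1+t\Delta\hat y_u$ if a child $u$ is found and $1$ otherwise. Finally,
$\hat\rho_w=\hat y_w\hat S_w-1$ is an estimator for $\rho$. Here and below, the
factors of a product come from independent calls.

\begin{lemma}\label{lem:iter}
For $0\le j\le J$ there is an estimator for $y^j$ with values in $[0,2]$ and
cost at most $(C_0K^5)^j$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
For $j=0$ return $1$. Suppose that we have the estimator for $y=y^j$, and let
$c$ be the parameter of the next step. Given $w$, run the walk from $w$, let
$x=X_{\tau-1}$, and put
\[
 \hat\delta_w=(-1)^\tau\bigl(\hat S_x\hat\rho_x-c\bigr).
\]
By~\eqref{eq:R} and~\eqref{eq:delta}, its mean is $\delta_w$. It takes $O(K)$
probes and calls to $\hat y$ in expectation.

Since $|\hat\rho|\le2K$, the variable $1/2+c-\hat\delta_w$ is at most $3K^2$ in
absolute value. Its mean $q=1/2+c-\delta_w$ lies in $[3/8,5/8]$ by
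Lemma~\ref{lem:newton}. Lemma~\ref{lem:range} therefore gives a $q$-coin from
$O(K^4)$ copies of $\hat\delta_w$.

Draw a Poisson number, with mean $1$, of these coins. They are all zero with
probability $e^{-q}$. Multiply the indicator of this event by a $(y_w/2)$-coin,
obtained from one call to $\hat y_w$. The result is a coin with mean
$e^{-q}y_w/2=y^+_w/(2\sqrt e)$. By~\eqref{eq:inv}, Lemma~\ref{lem:huber} applies
with $C=\sqrt e$ and $\gamma=1/4$, and gives a $(y^+_w/2)$-coin. Return twice
this coin. In total we have used an expected $O(K^5)$ probes and calls to
$\hat y$. \qed
\end{proof}

From now on $(t,y)=(\lambda,y^J)$. Since $|\rho|\le\omega/24$, we can apply
Lemma~\ref{lem:range} to $1/2+\hat\rho_w/\omega$, with $B=3K/\omega$. Subtract
$1/2$ from the resulting coin and multiply by $\omega$. This gives an estimator
$\tilde\rho$ for $\rho$ with $|\tilde\rho|\le\omega$, using an expected $O(K^6)$
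calls to $\hat\rho$. The next procedure estimates the relative error that
remains in $y$.

\begin{algo}{\textsc{Correct}$(w)$}
\item With probability $3/4$, return $0$.
\item Run the walk from $w$ and let $x=X_{\tau-1}$. Draw independently
      $u=\textsc{Next}(x)$.
\item Let $z_1=\textsc{Correct}(x)$. Let $z_2=\textsc{Correct}(u)$ if
      $u\ne\bot$, and $z_2=0$ otherwise.
\item Return
      $4(-1)^\tau\hat S_x\bigl[z_1z_2+\tilde\rho_x(1+z_1)(1+z_2)\bigr]$.
\end{algo}

\begin{lemma}\label{lem:correct}
The product $\hat p_w=\hat y_w\,(1+\textsc{Correct}(w))$ is an estimator for $p$
with values in $[0,3]$ and cost $e^{O(\log^2K)}$.
\end{lemma}

\begin{proof}
An invocation of \textsc{Correct} makes at most $1/2$ recursive calls in
expectation. The expected total number of invocations is thus at most $2$, and
the recursion ends almost surely. Apart from its recursive calls, an invocation
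uses an expected $O(K^6)$ probes and calls to $\hat y$. The bound on the cost
follows from Lemma~\ref{lem:iter} and $J=O(\log K)$.

Let $\zeta=1/(8K)$. If $|z_1|,|z_2|\le\zeta$, the value in line 4 is at most
$4K(\zeta^2+4\omega)=\zeta$ in absolute value. By induction on the finite tree
of calls, all outputs lie in $[-\zeta,\zeta]$. Hence $\hat p\in[0,3]$.

Let $z_w$ be the mean of $\textsc{Correct}(w)$, and let $z_\bot=0$. Given the
walk in line 2, the variables $\hat S_x,\tilde\rho_x,z_1,z_2$ are independent,
with means $S_x,\rho_x,z_x,(Pz)_x$. By~\eqref{eq:R},
\[
 z=-RF,\qquad\text{where}\quad F=z\,Pz+\rho\,(1+z)(1+Pz).
\]
So $z+Pz+F=0$, which is the same as $(1+\rho)(1+z)(1+Pz)=1$. Now
$1+\rho_w=y_wS_w$ and
\[
 S_w\bigl(1+(Pz)_w\bigr)=1+\lambda\sum_{u\in\Ch(w)}y_u(1+z_u).
\]
Thus $y(1+z)$ solves~\eqref{eq:rec}, and so it equals $p$. \qed
\end{proof}

Let \textsc{Sample-Edge}$(G,v)$ be the procedure \textsc{Next} at the root, run
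for the state $(\lambda,p)$ with the estimator $\hat p$. Its output is $\bot$ or
an edge at $v$.

\begin{proposition}\label{prop:sample}
The output of \textsc{Sample-Edge}$(G,v)$ has exactly the law of the edge
covering $v$ under $\pi_{G,\lambda}$, with $\bot$ meaning that $v$ is uncovered.
Its expected number of queries is at most
\[
 Q=e^{C_1\log^2(2+\lambda\Delta)}
\]
for an absolute constant $C_1$. There is an $\epsilon$-approximation algorithm
for $p_G(v)$ with $O(Q/\epsilon^2)$ queries.
\end{proposition}

\begin{proof}
In the state $(\lambda,p)$ we have $S=1/p$. The output is therefore $\bot$ with
probability $p_G(v)$, and a given edge $vu$ with probability
\[
 \lambda\,p_G(v)\,p_{G-v}(u)=\lambda\,Z(G-v-u,\lambda)/Z(G,\lambda),
\]
as required. The expected number of rounds is at most $K$, so
Lemma~\ref{lem:correct} bounds the number of queries. For the last claim, take
the frequency of $\bot$ in $s=\lceil2/\epsilon^2\rceil$ samples and abort after
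$6sQ$ queries. Chebyshev's and Markov's inequalities bound each of the two
failure probabilities by $1/6$. \qed
\end{proof}

\begin{remark*}
The proposition also holds for any induced subgraph of $G$ whose vertex set is
known. A probe simply rejects the vertices outside this set.
\end{remark*}

The lower bound for marginals in~\cite{LZ} concerns algorithms that are always
accurate, so it does not conflict with Proposition~\ref{prop:sample}. The next
proposition allows errors. It shows that for fixed $\lambda$ the value of $Q$ is
optimal up to the constant $C_1$. The proof is in Appendix~\ref{app:P}.

\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ such that, for every $\lambda>0$ and all
$\Delta\ge\Delta_0(\lambda)$, every $\frac13$-approximation algorithm for
$p_G(v)$ needs at least $e^{c\log^2\Delta}$ queries, even on forests.
\end{proposition}

\section{Estimating the Partition Function}\label{sec:Z}

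Let $G_v$ be the subgraph induced by $\{v,\dots,n\}$. As in~\cite{BGKNT,LZ}, we
start from the telescoping identity
\begin{equation}\label{eq:Z}
 \log Z(G,\lambda)=-\sum_{v\in V}\log p_{G_v}(v).
\end{equation}
An exact sampler lets us estimate a term of this sum without bias, at a cost
that does not depend on $\epsilon$. Write $h(N)=\sum_{k=1}^N1/k$, with $h(0)=0$.

\begin{algo}{\textsc{Estimate-Log-Z}$(\lambda,\epsilon)$}
\item Let $s=\lceil6K/\epsilon^2\rceil$.
\item For $i=1,\dots,s$, choose $v\in V$ uniformly and call
      \textsc{Sample-Edge}$(G_v,v)$ until it returns $\bot$. Let $N_i$ be the
      number of calls that returned an edge.
\item Return $\frac ns\sum_{i=1}^sh(N_i)$. If at any time more than $6sKQ$
      queries would be needed, stop and return $0$ instead.
\end{algo}

\begin{theorem}\label{thm:main}
For all $\lambda>0$ and $\Delta\ge1$, \textsc{Estimate-Log-Z}$(\lambda,\epsilon)$
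is an $\epsilon n$-approximation algorithm for $\log Z(G,\lambda)$. In the worst
case it makes at most
\[
 e^{C\log^2(2+\lambda\Delta)}\big/\epsilon^2
\]
queries, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Consider first the algorithm without the cutoff. Condition on the vertex $v$
chosen in one iteration, and let $q=p_{G_v}(v)$. By~\eqref{eq:rec},
$q\ge1/(1+\lambda\Delta)$. The count $N$ satisfies $\Pr[N\ge k]=(1-q)^k$, so
\[
 \E\,h(N)=\sum_{k\ge1}\frac{(1-q)^k}{k}=-\log q,\qquad
 \E N=\frac1q-1\le\lambda\Delta .
\]
By Cauchy--Schwarz, $h(N)^2\le2N$, and hence $\E\,h(N)^2\le K$. By~\eqref{eq:Z},
the output has mean $\log Z(G,\lambda)$. Its variance is at most
$n^2K/s\le\epsilon^2n^2/6$, so its error exceeds $\epsilon n$ with probability
at most $1/6$.

The expected number of queries is at most $s(1+\lambda\Delta)Q\le sKQ$. The
cutoff is therefore reached with probability at most $1/6$. Finally,
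$6sKQ=O(K^2Q/\epsilon^2)$, which has the stated form. \qed
\end{proof}

Taking the median of $O(\log(1/\beta))$ runs lowers the failure probability to
$\beta$. The factor $1/\epsilon^2$ is optimal by the lower bound of~\cite{LZ}.
The next theorem shows that it must be multiplied by a factor at least linear in
the degree. The proof is in Appendix~\ref{app:Z}.

\begin{theorem}\label{thm:lower}
For every $\lambda>0$ there are $c,C>0$ with the following property. If
$\Delta\ge C$, $\epsilon\le c$ and $n\ge C(\Delta+\epsilon^{-2})$, then every
$\epsilon n$-approximation algorithm for $\log Z(G,\lambda)$ needs at least
$c\Delta/\epsilon^2$ queries, even on simple graphs.
\end{theorem}

\section{Estimating Matching Statistics}\label{sec:stat}

Let $E(G,\lambda)$ be the expected size of a matching under $\pi_{G,\lambda}$,
and let $\mathrm{Ent}(G,\lambda)$ be the entropy of $\pi_{G,\lambda}$. For both
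quantities, \cite{LZ} gives the upper bound
$(1/\epsilon)^{\tilde O(\sqrt\Delta)}$ and the lower bound
$\Omega(1/\epsilon^2)$. Again the lower bound is the true rate in $\epsilon$.

\begin{corollary}
There is an $\epsilon n$-approximation algorithm for $E(G,\lambda)$ with
$e^{O(\log^2(2+\lambda\Delta))}/\epsilon^2$ queries. There is one for
$\mathrm{Ent}(G,\lambda)$ with
$(1+\log^2\lambda)\,e^{O(\log^2(2+\lambda\Delta))}/\epsilon^2$ queries.
\end{corollary}

\begin{proof}
We have $E(G,\lambda)=\frac12\sum_v(1-p_G(v))$. So \textsc{Sample-Edge} at a
uniformly random vertex returns an edge with probability $2E(G,\lambda)/n$.
Estimate this probability as in Proposition~\ref{prop:sample}. For the entropy,
use $\mathrm{Ent}(G,\lambda)=\log Z(G,\lambda)-E(G,\lambda)\log\lambda$.
Estimate both $\log Z$ and $E$ within $\epsilon n/(1+|\log\lambda|)$, each with
failure probability at most $1/6$. \qed
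\end{proof}

\section{Further Applications}\label{sec:app}

The sampler gives local access to an entire random matching. Suppose that
vertices are presented one at a time, possibly adaptively, and that we must
report the edge covering each of them. We store the vertices whose status is
already settled, and answer a new request by running \textsc{Sample-Edge} on the
subgraph induced by the other vertices. Given the earlier answers, the rest of
the matching has the Gibbs distribution of this subgraph. The answers are
therefore distributed exactly as if they were read from one sample of
$\pi_{G,\lambda}$, and each takes at most $Q$ queries in expectation.

The correction step is not specific to matchings. In Appendix~\ref{app:I} we use
it for independent sets, at every activity below the uniqueness threshold. We
obtain an exact marginal sampler of constant expected cost, and an
$\epsilon n$-approximation of the logarithm of the partition function with
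$O(1/\epsilon^2)$ queries. The bound in~\cite{LZ} is a polynomial in
$1/\epsilon$ whose degree depends on $\lambda$ and $\Delta$. A sampler of this
kind is the hypothesis of the reduction to subquadratic counting
in~\cite{CCLZ}, where it was available on general graphs for
$\lambda<1/(\Delta-1)$.

\appendix

\section{Proof of Proposition~\ref{prop:lower}}\label{app:P}

As in~\cite{ZKH}, we hide a bit in the parity of the levels at which sibling
subtrees differ, and we compose this construction logarithmically many times. We
spread the difference over many levels by means of a random walk, so that each
composition multiplies the number of queries by a power of $\Delta$.

Let $m$ be the largest even integer with $m^{16}\le\Delta-1$. We assume that $m$
is large in terms of $\lambda$, and set
\[
 d=m^{16},\quad L=m^3,\quad \eta=(\lambda d)^{-1/2},\quad
 k=\lfloor\log_{16}m\rfloor-1 .
\]
Let $\chi(s)=\min\{1,\max\{0,s/L\}\}$.

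A \emph{gate of type $b\in\{0,1\}$} is a complete $d$-ary tree of depth $2L^2+2$
with random bits at its leaves, chosen as follows. Group the levels of edges
into $L^2+1$ blocks of two consecutive levels. In each of the first $L^2$ blocks
one level is \emph{signed}: the one nearer the root if $b=0$, and the other one
if $b=1$. Each node whose outgoing edges lie in a signed level marks a uniformly
random half of them with $+1$ and the rest with $-1$. The \emph{score} of a node
is the sum of the signs on its path from the root. A node of depth $2L^2+1$ and
score $s$ gives the bit $1$ to a uniformly random set of $d\chi(s)$ children,
and the bit $0$ to the others. Different nodes use independent randomness.

A tree of \emph{rank $0$} is a single vertex if its type is $1$, and a root with
$d$ pendant children if its type is $0$. A tree of rank $j\ge1$ and type $b$ is
a gate of type $b$ in which every leaf is the root of an independent tree of
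rank $j-1$, whose type is the bit of that leaf. The graph $G^b$ consists of a
vertex $v$ with $r=\lceil1/(\lambda\eta)\rceil\le d$ children, which are the
roots of independent trees of rank $k$ and type $b$.

For each tree of rank $0$ and type $1$, we keep the $d$ unused vertices as
isolated vertices. Labels and adjacency orders are fixed in advance. Then $G^b$
is a forest with degrees at most $\Delta$, and the answer to any query is
determined by the type of at most one tree of rank $0$.

\begin{lemma}\label{lem:gap}
We always have $p_{G^1}(v)\le1/17$ and $p_{G^0}(v)\ge8/9$.
\end{lemma}

\begin{proof}
Put $x_w=p_w/\eta$. At a node with $d$ children, \eqref{eq:rec} becomes
$1/x_w=\eta+\avg_ux_u$, where the average is over the children. Let
$A_j=m/16^j$. We claim that the root of a tree of rank $j$ has $x\ge A_j$ for
type $1$, and $1/x\ge A_j$ for type $0$. In rank $0$ these two quantities are
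$1/\eta$ and $\eta+1/\eta$, and both exceed $m$.

Let $j\ge1$. Within a gate, nodes with equal depth and score have isomorphic
subtrees, and so equal values of $x$. Put $\phi(z)=z/(1+\eta z)$,
$[z]=\min\{z,m\}$ and $\theta=1/(1+\eta m)$. The function $\phi$ is increasing
and concave, and $\phi(z)\ge\theta[z]$. Also $\theta^{L^2+1}\ge1/2$, because
$\eta m(L^2+1)=O(1/m)$. Let $\sigma$ be a sum of $L^2$ independent uniform
signs; this is the law of the score of a uniformly random node at the top of the
last block. Below, $w$ is a node at the top of a block and $g$ ranges over its
grandchildren.

In type $1$, the children of $w$ have isomorphic subtrees. Hence
$x_w=\phi(\eta+\avg_gx_g)\ge\avg_g\phi(x_g)$, and so
$[x_w]\ge\theta\avg_g[x_g]$. The fraction of leaves with bit $1$ is
$\E\chi(\sigma)\ge\Pr[\sigma\ge L]$, which is at least $1/8$ for large $m$ by
the central limit theorem. At the root we get $x\ge A_{j-1}/16$.

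In type $0$, suppose that $w$ starts one of the first $L^2$ blocks, or that it
starts the last block and has score at most $0$. Then for each child $u$ of $w$,
the children $g$ of $u$ have a common value $x_g$, and
$x_u=1/(\eta+x_g)=\phi(1/x_g)$. Hence $[1/x_w]\ge\theta\avg_g[1/x_g]$. In the
second case all the grandchildren have bit $0$. Since $\Pr[\sigma\le0]\ge1/2$,
at the root we get $1/x\ge A_{j-1}/4$. This proves the claim.

Finally, $p_{G^b}(v)=1/(1+\lambda r\eta x)$, where $x$ is the value at a root of
rank $k$. We have $1\le\lambda r\eta\le2$ and $A_k\ge16$, and the lemma follows.
\qed
\end{proof}

\begin{lemma}\label{lem:sim}
There is a randomized simulator, with access to a hidden bit $b$, that answers
adaptive requests for leaf bits exactly as a random gate of type $b$ would. For
either value of $b$, and any strategy that makes a random number $N$ of
requests, it reads $b$ with probability at most $3\,\E N/m$.
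\end{lemma}

\begin{proof}
We may assume that the requested leaves are distinct. The simulator generates
two gates lazily, one of each type. For each request it exposes, in both gates,
the signs on the path to the leaf and then the bit of the leaf. Each variable is
drawn from its conditional law in its own gate. As long as the two bits agree,
the simulator returns their common value. At the first disagreement, or at
request $m+1$, it reads $b$ and continues with gate $b$ alone. The answers are
always those of gate $b$, so they have the right law.

We now couple the two gates. On the first path, the sign of each block is
uniform in both gates, and we use the same sign. Each later path follows an
earlier path for a while and then takes a new edge. In the block containing that
edge, we treat the two gates separately. In all subsequent blocks the path
leaves nodes that were never visited, so the signs are uniform and we again take
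them equal. By induction, the two sign sequences of the $i$th path differ in at
most $i-1$ blocks. The two scores of the parent of the $i$th leaf thus differ by
at most $2(i-1)$.

Suppose that $i\le m$ and that there has been no disagreement so far. Suppose
that $\ell$ siblings of the $i$th leaf have been exposed, and that $\ell_1$ of
them have bit $1$. In a gate where the parent has score $s$, the new bit is $1$
with probability $(d\chi(s)-\ell_1)/(d-\ell)$. Since $\ell\le d/2$, the two
probabilities differ by at most $4(i-1)/L$. We draw the two bits from a common
uniform variable. A disagreement within the first $m$ requests then has
probability at most $2m^2/L=2/m$.

We may take the strategy to be deterministic. If it makes no request there is
nothing to prove. Otherwise $N\ge1$ always, and $b$ is read with probability at
most $2/m+\Pr[N>m]\le3\,\E N/m$. \qed
\end{proof}

Now run an algorithm with at most $q$ queries on $G^b$, using an independent
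simulator for each gate. When the simulator of a gate of rank $j<k$ reads its
hidden bit, it makes one request to the simulator of the gate above it. For
$j=k$ it reads $b$ itself. Let $N_0\le q$ be the number of requests to gates of
rank $1$. For $j\ge1$, let $N_j$ be the number of gates of rank $j$ that read
their hidden bit.

The simulators are exact. We may therefore replace those of ranks
$k,k-1,\dots,j+1$, in this order, by gates sampled in advance, without changing
the joint law of what happens at ranks up to $j$. Taking $j=0$ shows that the
algorithm sees $G^b$. For $j\ge1$, fix one gate of rank $j$, and condition on
the gates sampled in advance and on all other randomness outside its simulator.
Its hidden bit is then fixed, and its requests follow a deterministic adaptive
strategy. Applying Lemma~\ref{lem:sim} and summing over the gates of rank $j$
gives $\E N_j\le(3/m)\,\E N_{j-1}$.

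So $b$ is read with probability at most $(3/m)^kq$. With the same random
choices, the runs for $b=0$ and $b=1$ coincide unless $b$ is read. By
Lemma~\ref{lem:gap}, a $\frac13$-approximation algorithm returns a value above
$1/2$ with probability at least $2/3$ when $b=0$, and at most $1/3$ when $b=1$.
Hence $q\ge\frac13(m/3)^k=e^{\Omega(\log^2\Delta)}$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:Z}

We combine the reduction from a biased coin used in~\cite{LZ} with the idea of
Parnas and Ron~\cite{PR} of hiding each useful edge among many useless ones. Let
$k=\lfloor\Delta/3\rfloor$ and $g=\frac12\log(1+\lambda/4)$. We may assume that
$k\ge\max\{2,2/g\}$.

A \emph{block} consists of two disjoint complete bipartite graphs, each with
sides of sizes $k$ and $3k$. In the first, the small side is
$\{s_j:j\in\mathbb Z_k\}$, and the large side consists of
$\{a_i:i\in\mathbb Z_k\}$ and $2k$ \emph{spare} vertices. The vertices of the
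second are named with primes. The \emph{switch} $(i,j)$ replaces the edges
$a_is_j$ and $a'_is'_{i+j}$ by $a_ia'_i$ and $s_js'_{i+j}$, in the same
positions of the adjacency lists. We allow at most one switch for each pair
$(a_i,a'_i)$. The graph stays simple and its degrees do not change. Each entry
of an adjacency list depends on the presence of at most one switch.

\begin{lemma}\label{lem:switch}
Switching a pair that is not yet switched increases $\log Z$ by at least $g$ and
at most $2\log(1+\lambda)$, whatever the other switches are.
\end{lemma}

\begin{proof}
Let $H$ be a subgraph of a switched block that retains the small sides, the
spare vertices and all edges between them. For a vertex $s$ of a small side,
every matching of $H-s$ leaves at least $k$ spare neighbors of $s$ uncovered.
By~\eqref{eq:rec}, $p_H(s)\le1/(1+\lambda k)$. Applying this to $H-a_i$ and
using~\eqref{eq:rec} again, we get $p_H(a_i)\ge1/2$ whenever $a_ia'_i$ is not an
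edge of $H$. The same holds for $a'_i$.

Adding an edge $uv$ to $H$ multiplies $Z$ by $1+\lambda p_H(u)p_{H-u}(v)$.
Removing the two old edges thus divides $Z$ by at most $(1+1/k)^2$. Adding
$a_ia'_i$ then multiplies it by at least $1+\lambda/4$, and adding
$s_js'_{i+j}$ does not decrease it. The increase in $\log Z$ is at least
$2g-2/k\ge g$. For the upper bound, each new edge multiplies $Z$ by at most
$1+\lambda$. \qed
\end{proof}

Take $\lfloor n/(8k)\rfloor$ blocks and add isolated vertices to reach $n$
vertices. There are $N\ge n/16$ pairs. Under the distribution $\nu_\theta$, each
pair is switched independently with probability $\theta$, at a uniformly random
$j$. Let $\theta_0=1/4$ and $\theta_1=1/4+\beta$, where
$\beta=64\epsilon/g\le1/4$.

By a monotone coupling and Lemma~\ref{lem:switch}, the means of $\log Z$ under
$\nu_{\theta_0}$ and $\nu_{\theta_1}$ differ by at least
$g\beta N\ge4\epsilon n$. By the same lemma and the Efron--Stein inequality,
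both variances are at most $2n\log^2(1+\lambda)$. If $n\ge C/\epsilon^2$ with
$C$ large, then $\log Z$ is at distance less than $\epsilon n$ from its mean
with probability at least $0.99$. An $\epsilon n$-approximation algorithm
therefore identifies either distribution with probability at least $0.65$. By
Pinsker's inequality, the relative entropy between its two transcripts is
$\Omega(1)$.

Fix the random choices of the algorithm. Each query reveals at most whether one
switch is present. Either the past already determines the answer, or the pair in
question has $\ell<k$ excluded switches and no known switch. In the second case
the switch is present with probability $q_\theta=\theta/(k-\ell\theta)$. For
$\theta\in[1/4,1/2]$ we have $1/(4k)\le q_\theta\le1/k$ and
$0\le\partial q_\theta/\partial\theta\le4/k$. The query thus contributes
relative entropy at most
\[
 \frac{(q_{\theta_1}-q_{\theta_0})^2}{q_{\theta_1}(1-q_{\theta_1})}
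 \le\frac{128\beta^2}{k}.
\]
By the chain rule, $\Omega(k/\beta^2)=\Omega(g^2\Delta/\epsilon^2)$ queries are
needed. \qed

\section{Independent Sets}\label{app:I}

Let $Z_I(G,\lambda)=\sum_I\lambda^{|I|}$, where $I$ ranges over the independent
sets of $G$. In this appendix $p_G(v)$ is the probability that $v\notin I$ under
the corresponding Gibbs distribution. Let $d=\Delta-1\ge2$ and
$\lambda_c=d^d/(d-1)^{d+1}$.

\begin{proposition}
Fix $\Delta\ge3$ and $0<\lambda<\lambda_c$. A $p_G(v)$-coin can be generated
with $O(1)$ queries in expectation. There is an $\epsilon n$-approximation
algorithm for $\log Z_I(G,\lambda)$ with $O(1/\epsilon^2)$ queries.
\end{proposition}

\begin{proof}
If $u_1,u_2,\dots$ are the neighbors of $v$, then
$1/p_G(v)=1+\lambda\prod_ip_{H_i}(u_i)$, where
$H_i=G-\{v,u_1,\dots,u_{i-1}\}$. Unrolling this identity gives a finite tree on
which $p$ is the unique solution of
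\begin{equation}\label{eq:hc}
 p_w\Bigl(1+\lambda\prod_{u\in\Ch(w)}p_u\Bigr)=1 .
\end{equation}
Until the last paragraph we consider only nodes other than the root. These have
at most $d$ children.

Let $y_w$ be the value that~\eqref{eq:hc} gives at $w$ when the subtree of $w$
is cut at depth $\ell$. By Weitz's theorem on strong spatial mixing for
$\lambda<\lambda_c$~\cite{Wei}, $|y_w-p_w|\to0$ as $\ell\to\infty$, uniformly
over graphs and nodes. Define
\[
 \Pi_w=\lambda\prod_{u\in\Ch(w)}y_u,\qquad
 \alpha_w=\frac{\Pi_w}{1+\Pi_w},\qquad \rho_w=y_w(1+\Pi_w)-1 .
\]
For fixed $\ell$ these numbers can be computed with $O(1)$ queries. As
$\ell\to\infty$, both $\rho_w$ and $\alpha_w-(1-p_w)$ tend to $0$ uniformly.
Every value produced by the recursion is at least $1/(1+\lambda)$. Hence
$\alpha_w$ and $1-y_w$ are at least
$\alpha_0=\lambda/(\lambda+(1+\lambda)^d)$.

We next check the standard contraction property of this recursion. Let
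$a=\frac1d\sum_{u\in\Ch(w)}(1-p_u)$. The Cauchy--Schwarz and AM--GM inequalities
give
\[
 (1-p_w)\Bigl(\sum_{u\in\Ch(w)}\sqrt{1-p_u}\Bigr)^2
 \le\frac{d^2a\,\lambda(1-a)^d}{1+\lambda(1-a)^d}.
\]
The right side is less than $1$ exactly when $\lambda(1-a)^d(d^2a-1)<1$. This
holds on all of $[0,1]$, because $(1-a)^d(d^2a-1)$ attains its maximum
$1/\lambda_c$ at $a=1/d$. By compactness there is $\kappa<1$ such that
$\sum_{u\in\Ch(w)}\sqrt{\alpha_w\alpha_u}\le\kappa$ for all $w$ and all large
$\ell$.

The function $y(1+z)$ satisfies~\eqref{eq:hc} at $w$ if and only if
\[
 (1+\rho_w)(1+z_w)\Bigl(1-\alpha_w+\alpha_w\prod_{u\in\Ch(w)}(1+z_u)\Bigr)=1 .
\]
Write the left side as $1+z_w+\alpha_w\sum_uz_u+F_w(z)$. The polynomial $F_w$
has at most $d+1$ variables and is affine in each. If they are all at most
$\zeta\le1$ in absolute value, then $|F_w|\le C_d(|\rho_w|+\zeta^2)$, where
$C_d$ depends only on $d$. Let $\beta=(1-\kappa)/(2d+2)$. Choose
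$0<\zeta\le\alpha_0$ with $2C_d\zeta\le\beta\sqrt{\alpha_0}$. Then choose $\ell$
so large that the contraction bound holds and $|\rho|\le\zeta^2$.

Define a random value $\hat z_w$ by choosing one of the following exclusive
cases.
\begin{itemize}
\item For each child $u$, with probability $\sqrt{\alpha_w\alpha_u}$, return
      $-\sqrt{\alpha_w/\alpha_u}\;\hat z_u$.
\item With probability $\beta$, return $-F_w(\hat z)/\beta$, using independent
      recursive calls at $w$ and at its children.
\item With the remaining probability, return $0$.
\end{itemize}
The expected number of recursive calls is at most $\kappa+(d+1)\beta<1$. So the
recursion ends almost surely and has constant expected cost. Induction on the
tree of calls gives $|\hat z_w|\le\zeta\sqrt{\alpha_w}$. Since $F_w$ is affine
in each variable, the means $z_w=\E\hat z_w$ satisfy
$z_w+\alpha_w\sum_uz_u+F_w(z)=0$. Hence $y(1+z)=p$. Moreover
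$0\le y_w(1+\hat z_w)\le(1-\alpha_0)(1+\alpha_0)\le1$, so we can generate a
$p_w$-coin.

At the root, repeat the following round until it returns a value. With
probability $1/(1+\lambda)$ return $1$. Otherwise draw a $p_u$-coin for each
child $u$, and return $0$ if all of them equal $1$. By~\eqref{eq:hc} the result
is a $p_G(v)$-coin, and the expected number of rounds is at most $1+\lambda$.
Identity~\eqref{eq:Z} also holds for $Z_I$, and $p_{G_v}(v)\ge1/(1+\lambda)$.
The proof of Theorem~\ref{thm:main} now gives the second claim. \qed
\end{proof}

\end{document}
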